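\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\eps{\varepsilon}
\def\XX{\widehat X}
\def\YY{\widehat Y}
\def\um{\underline{\mu}}
\newcommand{\one}[1]{\mathds{1}_{\{#1\}}}
\numberwithin{equation}{section}

\title[Dividends with an arbitrary prior]{Optimal dividends with partial information:\\ arbitrary priors, barriers and bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A firm pays dividends until ruin out of a Brownian revenue whose drift is unknown and has a general prior distribution. We prove that a belief-dependent barrier strategy is optimal, at all beliefs and for all discount rates, if and only if no possible drift lies below $-\mu_+$, where $\mu_+$ is the infimum of the possible positive drifts. For a fixed discount rate $\rho$ and any prior whose support is an interval, a barrier strategy is optimal from a deterministic time on. For log-concave priors the time $0.81/\rho$ always suffices, and Gaussian priors show that its order is sharp. In all these cases the marginal value of cash is the value of a stopping problem with reflection and creation. In general the optimal policy can be much more complex: for every $N$ there is a prior with $2N$ atoms for which it has at least $N$ bands. The proofs are probabilistic and make no use of the Hamilton--Jacobi--Bellman equation.
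\end{abstract}

\maketitle

\section{Introduction}

We consider the dividend problem for a firm that does not know how profitable it is. Its cash reserve is $x+\mu t+B_t-D_t$, where $B$ is a Brownian motion, $D$ is the cumulative dividend and the drift $\mu$ is drawn from a prior distribution $\nu$. The manager observes the revenues but not $\mu$. She maximises the expected dividends paid before ruin, discounted at a rate $\rho>0$.

When $\mu$ is known, it is optimal to pay out all cash above a fixed barrier. The basic question under partial information is whether learning merely moves this barrier or changes the nature of the policy. To our knowledge the available answers all concern priors with two atoms. They leave out even the Gaussian prior, which is the standard model of learning about an unknown mean.

We address the question for general priors and find that the answer depends on one effect. If time passes and revenues do not move, the manager becomes confident that the drift is not strongly negative, and this can be good news. When such news arrives more slowly than the future is discounted, the value of the firm is concave in cash and a barrier is optimal. When it arrives faster, cash can have increasing returns because it buys time to learn. A poor firm may then close down while a richer one, with the same belief, carries on. This may happen at several scales at once.

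\subsection{Mathematical background and overview of main results}
The problem with known drift was solved in \cite{JS,RS}. For a two-valued drift and bounded dividend rates, Leobacher, Sz\"olgyenyi and Thonhauser \cite{LST} gave a viscosity characterisation and numerical evidence for threshold strategies. D\'ecamps and Villeneuve \cite{DV} solved a singular control model in which the two values are opposite. The work closest to ours is by De Angelis \cite{DeA}. For two values $\mu_0<0<\mu_1$ with $\mu_0^2-\mu_1^2\le2\rho$, he proved that a barrier is optimal and that the marginal value of cash solves a stopping problem with reflection and creation. That link originates in \cite{DeAE} and was developed further in \cite{BDFG,DEO}. Liquidation at low cash levels is known in models with an observed random drift, see \cite{JP} and the numerical study in \cite{RRS}. General priors have been treated in optimal stopping, for instance in \cite{EV}.

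The method of \cite{DeA} solves the stopping problem first and then verifies that the integral of its value solves a variational inequality. It depends on the planar state space and on monotonicity of the free boundary. With a general prior the state is three-dimensional, the noise is one-dimensional, and no such monotonicity is available.

We work instead with the control problem itself and focus on the value $q$ of the \emph{first} unit of cash, as a function of the belief. By comparing two firms with nearby capitals, in the spirit of Karatzas and Shreve \cite{KS84}, we reduce optimality of a barrier to one inequality for $q$. We then prove that inequality by comparing the posterior with auxiliary beliefs that the manager never holds. This step uses the whole class of priors, even if only one of them is of interest.

Let $\um$ be the infimum of the support of $\nu$ and let $\mu_+$ be the infimum of its strictly positive part. Our contributions are as follows.
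\begin{itemize}
\item[(i)] Barriers are optimal at all beliefs if $(\um^-)^2\le\mu_+^2+2\rho$. For two atoms this is the condition of \cite{DeA}. If $\um+\mu_+<0$, they fail for all small $\rho$. Hence they are optimal for every $\rho$ exactly when $\um+\mu_+\ge0$ (Theorems \ref{thm:main} and \ref{thm:fail}).
\item[(ii)] If the support of $\nu$ is an interval, barriers are optimal from a deterministic time $T$ on. For all log-concave priors one may take $T=(1+\sqrt5)/(4\rho)$, and this is sharp up to the constant (Theorem \ref{thm:main} and Corollary \ref{cor:sharp}).
\item[(iii)] In these cases the value function is concave and $C^1$ in the capital, and its derivative is the value of an explicit stopping problem, which determines the barrier.
\item[(iv)] An optimal strategy exists for every prior, but there is no bound on its number of bands, even among priors with finite support (Proposition \ref{prop:ex} and Theorem \ref{thm:bands}).
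\end{itemize}
We do not give a full description of the optimal strategy at beliefs where barriers fail, nor do we study the second derivatives of the value function, which \cite{DeA} controls for two atoms.

Section \ref{sec:set} formulates the problem. Section \ref{sec:ver} contains the verification theorem and Section \ref{sec:stop} derives the stopping problem. Section \ref{sec:fine} studies $q$ and the decision to liquidate. The main theorems are in Section \ref{sec:sol}, and existence is proved in the appendix.

\section{Setting}\label{sec:set}

Let $Y$ be the coordinate process on the space of continuous paths started at zero. Let $\P^u$ be the law of Brownian motion with drift $u$, and let $(\cF_t)$ be the right-continuous filtration of $Y$, locally completed. We take unit volatility. A volatility $\sigma$ is recovered by dividing $x$, $\mu$ and $D$ by $\sigma$.

Let $\cM$ be the set of non-zero finite measures $\pi$ on $\R$ with $\int e^{au}\pi(du)<\infty$ for all $a\in\R$, and write $|\pi|$ for the total mass. Under $\P^\pi:=\pi(du)\P^u(d\omega)$ the first coordinate is the drift $\mu$. Set
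\[
F(t,y):=\int e^{uy-u^2t/2}\pi(du),\qquad \pi_{t,y}(du):=\frac{e^{uy-u^2t/2}}{F(t,y)}\,\pi(du),\qquad \Pi_t:=\pi_{t,Y_t}.
\]
Then $F(t,Y_t)$ is the density of $\P^\pi$ with respect to $\P^0$ on $\cF_t$, and $\Pi_t$ is the conditional law of $\mu$ given $\cF_t$.

\begin{assumption}\label{ass}
The prior $\nu$ is a probability measure in $\cM$ with $\nu((0,\infty))>0$.
\end{assumption}

Without positive mass it is optimal to liquidate at once, see \eqref{G} below. For a prior that lacks exponential moments, every posterior $\nu_{t,y}$ with $t>0$ lies in $\cM$ and has the same support, so our results apply to it.

A \emph{strategy} for the capital $x\ge0$ is an adapted, non-decreasing, right-continuous process $D$ with $D_{0-}=0$. The reserve $X=x+Y-D$ must equal zero at the ruin time $\gamma:=\inf\{t:X_t\le0\}$ when this is finite. After $\gamma$, both $D$ and $X$ are frozen. Clearly $\gamma\le\tau_x:=\inf\{t:Y_t=-x\}$. The problem is
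\[
V(x,\pi):=\sup_D\int J_u(x,D)\,\pi(du),\qquad J_u(x,D):=\E^u\Big[\int_{[0,\infty)}e^{-\rho t}dD_t\Big].
\]
Stopping times may be infinite, and discounted terms vanish at infinity.

We write $G_u:=J_u-x$ and $G(x,\pi):=V(x,\pi)-x|\pi|$ for the gains over immediate liquidation. The function $G$ is non-negative, non-decreasing in $x$ and sublinear in $\pi$. It\^o's formula gives
\begin{equation}\label{G}
G_u(x,D)=\E^u\Big[\int_0^\gamma e^{-\rho t}(u-\rho X_t)dt\Big]\le\frac u\rho\,a_u,\qquad a_u=a_u(\gamma):=\E^u[1-e^{-\rho\gamma}].
\end{equation}
Define
\[
\kappa_u:=\sqrt{u^2+2\rho},\qquad \alpha_u:=\kappa_u-u,\qquad \beta_u:=\kappa_u+u,\qquad c_u:=1+u^+\beta_u/\rho .
\]
For $u>0$ we have $c_u=\beta_u/\alpha_u=\beta_u^2/(2\rho)$. Since $\E^u[e^{-\rho\tau_x}]=e^{-\beta_ux}$, \eqref{G} yields $0\le J_u\le c_ux$. Let $\|\cdot\|$ be the total variation norm with weight $c_u$. Then
\begin{equation}\label{Lip}
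|V(x,\pi)-V(x,\pi')|\le x\|\pi-\pi'\|,
\end{equation}
and $(t,y)\mapsto\pi_{t,y}$ is continuous in this norm. By Doob's inequality the martingale $\|\Pi_t\|=\E^\pi[c_\mu|\cF_t]$ has a square-integrable supremum $M^*$.

\begin{lemma}\label{lem:q}
The function $V$ is continuous in $x$ and the limit $q(\pi):=\lim_{\eps\downarrow0}V(\eps,\pi)/\eps$ exists. We have $|\pi|\le q(\pi)\le\|\pi\|$ and $|q(\pi)-q(\pi')|\le\|\pi-\pi'\|$. At $\pi_{t,y}$ the convergence is locally uniform in $(t,y)$.
\end{lemma}
\begin{proof}
Let $0<\eta<x$. Starting from $\eta$, pay nothing until the reserve leaves $(0,x)$, and then use a strategy $D$ for $x$. Under $\P^u$ this earns $r_uJ_u(x,D)$, where $r_u=\varphi_u(\eta)/\varphi_u(x)$ and $\varphi_u(x)=(e^{\alpha_ux}-e^{-\beta_ux})/(2\kappa_u)$. Hence
\begin{gather*}
0\le V(x,\pi)-V(\eta,\pi)\le x\int c_u(1-r_u)\pi(du),\\
\frac{V(\eta,\pi)}\eta\ge\frac{V(x,\pi)}x-\int c_u\Big(1-\frac{xr_u}\eta\Big)^+\pi(du).
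\end{gather*}
The first line gives continuity. In the second let $\eta\to0$ and then $x\to0$. Since $\varphi_u'(0)=1$, we find that the lower limit of $V(\eps,\pi)/\eps$ is at least its upper limit. The remaining claims follow from $x\le V(x,\pi)/|\pi|$, $J_u\le c_ux$ and \eqref{Lip}.
\end{proof}

By continuity and \eqref{Lip}, nearly optimal strategies at all states $(x,\pi_{t,y})$ can be drawn from a countable family, after a small initial payment. So dynamic programming holds in its usual form. For any strategy $D$ and stopping time $\zeta$,
\begin{equation}\label{DP}
\int J_u(x,D)\pi(du)\le\E^\pi\Big[\int_{[0,\zeta)}e^{-\rho t}dD_t+e^{-\rho\zeta}V(X_{\zeta-},\Pi_\zeta)\Big]\le V(x,\pi),
\end{equation}
and likewise with $[0,\zeta]$ and $X_\zeta$.

\begin{proposition}\label{prop:ex}
For all $x\ge0$ and $\pi\in\cM$ there is an optimal strategy.
\end{proposition}

The proof is in the appendix. Finally, for a lower semicontinuous $b:[0,\infty)\times\R\to[0,\infty)$, the \emph{barrier strategy} is
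\[
D^b_t:=\sup_{0\le s\le t\wedge\gamma}\big(x+Y_s-b(s,Y_s)\big)^+ .
\]
It is right-continuous because $s\mapsto Y_s-b(s,Y_s)$ is upper semicontinuous, as in \cite{DeA}. It is admissible because $b\ge0$.

\section{A verification theorem}\label{sec:ver}

An extra unit of cash is either paid out at some time $\theta$, or it is still there when the rest of the reserve runs out. In the second case it becomes the first unit of cash. This suggests defining
\[
\Gamma(\theta,\zeta):=\E^\pi\big[e^{-\rho\theta}\one{\theta<\zeta}+e^{-\rho\zeta}q(\Pi_\zeta)\one{\theta\ge\zeta}\big],\qquad S(x,\pi):=\sup_\theta\Gamma(\theta,\tau_x).
\]
Let $\partial^+V$ be the upper right Dini derivative in $x$, so that $\partial^+V(0,\pi)=q(\pi)=S(0,\pi)$. The next two lemmas hold for every $\pi\in\cM$.

\begin{lemma}\label{lem:up}
The function $V(\cdot,\pi)$ is Lipschitz. For every stopping time $\zeta\le\tau_x$,
\begin{equation}\label{up}
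\partial^+V(x,\pi)\le\sup_\theta\E^\pi\big[e^{-\rho\theta}\one{\theta<\zeta}+e^{-\rho\zeta}\partial^+V(x+Y_\zeta,\Pi_\zeta)\one{\theta\ge\zeta}\big].
\end{equation}
In particular $\partial^+V\le S$.
\end{lemma}
\begin{proof}
Set $Q_\eps(\xi,\pi):=\sup_{0<\eta\le\eps}(V(\xi+\eta,\pi)-V(\xi,\pi))/\eta$. Let $D$ be a strategy for $x+\eps$, and let the firm with capital $x$ use $(D-\eps)^+$ before $\zeta$. Its reserve is $x+Y>0$ while $D<\eps$, and afterwards it equals the reserve of the richer firm. Put $r:=(\eps-D_{\zeta-})^+$. By \eqref{DP} for both firms,
\[
\int J_u(x+\eps,D)\pi(du)-V(x,\pi)\le\E^\pi\Big[\int_{[0,\zeta)}e^{-\rho t}d(D_t\wedge\eps)+e^{-\rho\zeta}\,r\,Q_\eps(x+Y_\zeta,\Pi_\zeta)\Big].
\]
With $\theta_a:=\inf\{t:D_t>a\}$, the inner integral equals $\int_0^\eps e^{-\rho\theta_a}\one{\theta_a<\zeta}da$ and $r=\int_0^\eps\one{\theta_a\ge\zeta}da$. So $(V(x+\eps,\pi)-V(x,\pi))/\eps$ is bounded by the right side of \eqref{up} with $Q_\eps$ in place of $\partial^+V$.

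The choice $\zeta=\tau_x$ and the bound $Q_\eps(0,\cdot)\le\|\cdot\|$ give the Lipschitz constant $\|\pi\|$. For general $\zeta$ we then have $Q_\eps(x+Y_\zeta,\Pi_\zeta)\le M^*$. Since $Q_\eps\downarrow\partial^+V$, dominated convergence gives \eqref{up}.
\end{proof}

For $u>0$ set $\bar b_u:=\beta_u^{-1}\log(c_u(1+c_u))$, and set $\bar b_u:=0$ for $u\le0$. Then $\bar b:=\sup_u\bar b_u<\infty$, and $\bar b_u\to0$ as $u\to\infty$.

\begin{lemma}\label{lem:bar}
We have $|\pi|\le S(x,\pi)\le|\pi|+\int(c_u-1)\one{x<\bar b_u}\pi(du)$.
\end{lemma}
\begin{proof}
The lower bound follows from $\theta=0$. Since $q(\Pi_{\tau_x})\le\E^\pi[c_\mu|\cF_{\tau_x}]$, we have $S(x,\pi)\le\int s_u(x)\pi(du)$, where
\[
s_u(x):=\sup_\theta\E^u\big[e^{-\rho\theta}\one{\theta<\tau_x}+c_ue^{-\rho\tau_x}\one{\theta\ge\tau_x}\big]\le c_u.
\]
For $u>0$ and $B>0$ consider
\begin{equation}\label{f}
f(\xi):=\frac{\beta_ue^{-\alpha_u(B-\xi)^+}+\alpha_ue^{\beta_u(B-\xi)^+}}{\alpha_u+\beta_u}.
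\end{equation}
This is a $C^1$ function with $f\ge1$, $\frac12f''+uf'\le\rho f$ and $f(0)\ge e^{\beta_uB}/(1+c_u)$. For $B=\bar b_u$ we get $f(0)\ge c_u$. Hence $s_u\le f$, and $s_u=1$ on $[\bar b_u,\infty)$.
\end{proof}

\begin{theorem}\label{thm:ver}
Let $\pi\in\cM$ be a probability measure such that
\begin{equation}\label{Q}
S(x,\pi_{t,y})\le q(\pi_{t,y})\qquad\text{for all $t,x\ge0$ and $y\in\R$.}
\end{equation}
Then $V_x(x,\pi_{t,y})=S(x,\pi_{t,y})$, and this function is continuous in $(t,x,y)$ and non-increasing in $x$. The function $b(t,y):=\inf\{x:S(x,\pi_{t,y})=1\}$ is lower semicontinuous and bounded by $\bar b$. The strategy $D^b$ is optimal for $V(x,\pi)$, for every $x\ge0$.
\end{theorem}
\begin{proof}
Every posterior inherits \eqref{Q}, so each statement may be proved at $(t,y)=(0,0)$.

\emph{Step 1}. (\emph{Properties of $S$}.) Conditioning on $\cF_\zeta$ and using \eqref{Q}, we get
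\begin{equation}\label{mono}
\Gamma(\theta,\tau_x)\le\Gamma(\theta,\zeta)\qquad\text{for all stopping times $\theta$ and $\zeta\le\tau_x$.}
\end{equation}
Thus $S$ is non-increasing in $x$. For $x<x'$, replacing $\theta$ by $\infty$ on $\{\theta\ge\tau_x\}$ shows that
\[
S(x,\pi)-S(x',\pi)\le\E^\pi\big|e^{-\rho\tau_x}q(\Pi_{\tau_x})-e^{-\rho\tau_{x'}}q(\Pi_{\tau_{x'}})\big| .
\]
Dominated convergence gives continuity in $x$. Writing $\Gamma$ under $\P^0$ and using homogeneity of $q$ and Lemma \ref{lem:q}, we also get $|S(x,\pi')-S(x,\pi'')|\le\|\pi'-\pi''\|$. So $S$ is jointly continuous. The claims on $b$ follow from this and Lemma \ref{lem:bar}.

\emph{Step 2}. (\emph{Identification of $V_x$}.) Fix $\theta$, and let $D$ be $\eps^2$-optimal for $x$, with ruin time $\gamma$. The firm with capital $x+\eps$ can follow $D$ and pay an extra $\eps$ at $\theta$ if $\theta<\gamma$. Otherwise it holds $\eps$ at time $\gamma$. By \eqref{DP},
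\[
\frac{V(x+\eps,\pi)-V(x,\pi)}\eps\ge\Gamma(\theta,\gamma)-\eps-\E^\pi\Big[\sup_te^{-\rho t}\Big|\frac{V(\eps,\Pi_t)}\eps-q(\Pi_t)\Big|\Big].
\]
The last term tends to zero by Lemma \ref{lem:q} and domination by $M^*$. By \eqref{mono}, $\Gamma(\theta,\gamma)\ge\Gamma(\theta,\tau_x)$. Together with Lemma \ref{lem:up}, this shows that $V$ has the continuous right derivative $S$. So $V$ is concave and $C^1$ in $x$.

\emph{Step 3}. (\emph{Waiting is optimal below $b$}.) Let $\zeta_*:=\tau_x\wedge\inf\{t:x+Y_t\ge b(t,Y_t)\}$ and $Z_t:=e^{-\rho t}V(x+Y_t,\Pi_t)$. By \eqref{DP}, $Z$ is a supermartingale up to $\tau_x$. We show that it is a martingale up to $\zeta_*$.

The gain process that defines $S$ has an integrable supremum, and its only jump is upwards. By the general theory of optimal stopping \cite{ElK}, its Snell envelope $N_t:=e^{-\rho t}S(x+Y_t,\Pi_t)$ is a supermartingale up to $\tau_x$ and a martingale up to $\zeta_*$. Let
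\[
\zeta_n:=n\wedge\inf\{t:S(x+Y_t,\Pi_t)\le1+1/n\ \text{ or }\ x+Y_t\le1/n\},
\]
so that $\zeta_n\uparrow\zeta_*$. For a strategy $D$ put $\eta:=\zeta_n\wedge\gamma$ and $I:=\int_{[0,\zeta_n)}e^{-\rho t}dD_t$. By \eqref{DP} and concavity,
\[
\int J_u(x,D)\pi(du)\le\E^\pi[I+Z_\eta-N_\eta D_{\zeta_n-}].
\]
The martingale property of $N$ gives $\E^\pi[N_\eta D_{\zeta_n-}]=\E^\pi\int_{[0,\zeta_n)}N_tdD_t\ge(1+1/n)\E^\pi[I]$. Therefore
\[
\int J_u(x,D)\pi(du)\le\E^\pi[Z_\eta]-\tfrac1n\E^\pi[I]\le V(x,\pi)-\tfrac1n\E^\pi[I].
\]
Along a maximising sequence $\E^\pi[I]\to0$. Since $I\ge e^{-\rho n}/n$ on $\{\gamma<\zeta_n\}$, the probability of this event also tends to zero. By \eqref{G}, $Z_t\le e^{-\rho t}(x+Y_t+\E^\pi[\mu^+|\cF_t]/\rho)$, which has an integrable supremum and vanishes at infinity. Hence $V(x,\pi)\le\E^\pi[Z_{\zeta_n}]$, and we let $n\to\infty$.

\emph{Step 4}. (\emph{Optimality of $D^b$}.) For $k\ge0$ let $\theta_k:=\inf\{t:x-k\eps+Y_t\ge b(t,Y_t)\}$. Let $D^\eps$ pay $\eps$ at each $\theta_k$ before ruin, or the whole reserve if that is smaller. Before its ruin time, $D^b\le D^\eps\le D^b+\eps$. So $D^\eps$ is ruined no later than $D^b$, and $D^\eps\le D^b+\eps$ at all times. Since $J_u=\rho\,\E^u\int_0^\infty e^{-\rho t}D_tdt$, we get $J_u(x,D^\eps)\le J_u(x,D^b)+\eps$.

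By Step 3, no value is lost between payments. A payment of size $\delta$ at time $t$ lowers $V$ by at most $\delta(1+\omega_\eps(t))$, where $\omega_\eps(t):=S((b(t,Y_t)-\eps)^+,\Pi_t)-1$. Summing over $k$ and using $\theta_k\to\infty$, we obtain
\[
V(x,\pi)-\int J_u(x,D^\eps)\pi(du)\le\E^\pi\Big[\sup_t\big(e^{-\rho t/2}\omega_\eps(t)\big)\int_{[0,\infty)}e^{-\rho t/2}dD^\eps_t\Big].
\]
The last integral is bounded in $L^2$, because $D_t^\eps\le x+\sup_{s\le t}Y_s$. The supremum is at most $M^*$, and it tends to zero because $S$ is uniformly continuous on compact sets. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Stopping a 3-dimensional process with reflection and creation}\label{sec:stop}

The definition of $S$ involves $q$, and so involves $V$ itself. We now remove this dependence. Let $A_t:=\sup_{s\le t}(-x-Y_s)^+$ and
\begin{equation}\label{U}
U(x,\pi):=\sup_{\theta\ \mathrm{bounded}}\E^\pi\big[e^{2\mu A_\theta-\rho\theta}\big].
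\end{equation}
For two atoms this is the stopping problem of \cite{DeA}.

We use Pitman's theorem \cite{Pi} in the following form. For $x=0$, under $\P^0$, the process $R:=Y+2A$ is a 3-dimensional Bessel process started at zero. Given the path of $R$ up to one of its finite stopping times $\zeta$, the variable $A_\zeta$ is uniform on $[0,R_\zeta]$.

\begin{proposition}\label{prop:link}
Under \eqref{Q} we have $V_x(x,\pi)=U(x,\pi)$.
\end{proposition}
\begin{proof}
We work under $\P^0$. With $\XX:=x+Y+A$ and $\YY:=Y+2A$, the triple $(t,\XX_t,\YY_t)$ is a strong Markov process, which we may start at any point. The expectation in \eqref{U} equals $\E^0[e^{-\rho\theta}F(\theta,\YY_\theta)]$. Put
\[
w(t,x,y):=F(t,y)V(x,\pi_{t,y}),\qquad\widehat N_t:=e^{-\rho t}w_x(t,\XX_t,\YY_t),\qquad\cI:=\{w_x>F\}.
\]
By Step 3 of the last proof, until $\XX$ hits zero $\widehat N$ is a supermartingale, and it is a martingale while the triple stays in $\cI$.

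\emph{Step 1}. (\emph{Starting on the boundary}.) Start at $(t,0,y)$ and discount from time $t$. Let $\zeta>0$ be a bounded stopping time of $R$ up to which $R$ is bounded. Since $\YY=y+R$ and $\XX=R-A$, Pitman's theorem gives
\[
\E^0[\widehat N_\zeta]=\E^0[H_\zeta],\qquad H_s:=e^{-\rho s}w(t+s,R_s,y+R_s)/R_s.
\]
The Bessel process is the $h$-transform of Brownian motion killed at zero, with $h(\xi)=\xi$. So the properties of $Z$ in the last proof imply that $H$ is a supermartingale for $s>0$, and a martingale while $(t+s,R_s,y+R_s)\in\cI$. Moreover $H$ is bounded up to $\zeta$ and $H_{0+}=\widehat N_0$. Thus $\E^0[\widehat N_\zeta]\le\widehat N_0$, with equality if $(t+s,R_s,y+R_s)\in\cI$ for all $s\le\zeta$.

\emph{Step 2}. (\emph{$V_x\ge U$}.) Apply the strong Markov property at $\tau_x$ and Step 1, with the stopping time $s\wedge\inf\{r:\YY_r\ge n\}$. Fatou's lemma then gives $\E^0[\widehat N_s]\le\widehat N_0$ from every starting point. So $\widehat N$ is a supermartingale. It dominates $e^{-\rho t}F(t,\YY_t)$, which proves the claim.

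\emph{Step 3}. (\emph{$V_x\le U$}.) Let $\zeta'_n:=n\wedge\inf\{t:\YY_t\ge n\}$. Let $\zeta_n$ be the minimum of $\zeta_n'$ and the first time the triple enters $\{w_x\le(1+1/n)F\}$. Before $\zeta_n$ the triple stays in a compact subset of $\cI$. Choose $\delta>0$ such that $(t+s,r,y+r)\in\cI$ for all $s,r\in[0,\delta]$, whenever $(t,0,y)$ is in this compact set.

Until $\zeta_n$ has been reached, alternate two moves. The first runs until $\XX=0$ or until $\zeta_n$. The second starts from $\XX=0$ and runs until $R=\delta$ or a time $\delta$ has elapsed. Each move preserves the expectation of $\widehat N$, which stays bounded. By continuity of paths, finitely many moves reach or pass $\zeta_n$. As $\widehat N$ is a supermartingale, it follows that $\widehat N_0=\E^0[\widehat N_{\zeta_n}]$. Using $S\le\|\cdot\|$ on $\{\zeta_n=\zeta_n'\}$, we get
\[
V_x(x,\pi)\le(1+\tfrac1n)U(x,\pi)+\int c_u\,\E^u\Big[e^{-\rho\zeta_n'/2}\sup_te^{2uA_t-\rho t/2}\Big]\pi(du).
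\]
We bound the supremum as in \cite{DeA}. For $u\le0$ it equals one. For $u>0$ it is at most $\exp(2u\sup_s(-Y_s-\frac{\rho}{4u}s))$, whose mean is $1+4u^2/\rho$. So the integral tends to zero as $n\to\infty$.
\end{proof}

\section{Fine properties of the marginal value of cash}\label{sec:fine}

\subsection{Dependence on the belief and on time}
Monotonicity in the likelihood ratio order is a classical theme in control with partial observation \cite{Lo}. We need the following version.

\begin{lemma}\label{lem:mlr}
Let $\pi,\pi'\in\cM$ be probability measures with $d\pi/d\pi'$ non-increasing. Then $V(x,\pi)\le V(x,\pi')$, and hence $q(\pi)\le q(\pi')$.
\end{lemma}
\begin{proof}
Let $m(t,y)$ and $m'(t,y)$ be the means of $\pi_{t,y}$ and $\pi'_{t,y}$. The density of $\pi_{t,y}$ with respect to $\pi'_{t,y}$ is non-increasing, so $m\le m'$. The $y$-derivatives of $m$ and $m'$ are posterior variances, and these are locally bounded.

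Under $\P^\pi$ we have $dY_t=m(t,Y_t)dt+dW_t$, where $W$ is the innovation Brownian motion. By weak existence and pathwise uniqueness, this equation has a global strong solution. The same holds for $m'$. Solve both equations with the same $W$. Then $Y\le Y'$, and both processes generate the filtration of $W$. So any strategy for $Y$ is also a strategy for $Y'$, with the same dividends.
\end{proof}

The key quantity is
\[
k(\pi):=\int_{(-\infty,0)}(u^2-\mu_+^2)^+\,\pi(du),\qquad\text{where }\ \mu_+:=\inf\big(\operatorname{supp}\nu\cap(0,\infty)\big).
\]
It bounds the rate at which the passage of time can raise $q$.

\begin{lemma}\label{lem:time}
For all $t\ge0$ and $y\in\R$,
\[
\limsup_{s\downarrow0}\frac{q(\nu_{t+s,y})-q(\nu_{t,y})}s\le\tfrac12\,k(\nu_{t,y})\,q(\nu_{t,y}).
\]
\end{lemma}
\begin{proof}
Let $\pi:=\nu_{t,y}$ and $g(u):=e^{-s(u^2-\mu_+^2)/2}$, so that $\nu_{t+s,y}=g\pi/|g\pi|$. Define $\tilde g:=1$ on $(-\infty,0]$ and $\tilde g:=g\wedge1$ on $(0,\infty)$. Then $\tilde g$ is non-increasing, and $\tilde g=g$ holds $\pi$-a.e.\ on $(0,\infty)$. Put
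\[
\delta:=\int_{(-\infty,0]}(1-g)^+d\pi\le\tfrac s2k(\pi).
\]
For $u\le0$ we have $-x\le G_u\le0$. Therefore $G(x,g\pi)\le G(x,\tilde g\pi)+x\delta$. Divide by $x$, let $x\to0$ and apply Lemma \ref{lem:mlr} to $\tilde g\pi/|\tilde g\pi|$ and $\pi$. This gives
\[
q(g\pi)-|g\pi|\le|\tilde g\pi|\,(q(\pi)-1)+\delta.
\]
Since $|\tilde g\pi|\le|g\pi|+\delta$ and $q(\pi)\ge1$, we obtain $q(g\pi)\le(|g\pi|+\delta)q(\pi)$. Now divide by $|g\pi|$, which tends to one as $s\to0$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $T\ge0$. Assume that
\begin{equation}\label{crit}
k(\nu_{t,y})\le2\rho\qquad\text{whenever $t\ge T$ and $q(\nu_{t,y})>1$.}
\end{equation}
Then \eqref{Q} holds for $\pi=\nu_{T,y}$, for every $y$.
\end{proposition}
\begin{proof}
Fix $y$. The continuous function $t\mapsto e^{-\rho t}q(\nu_{t,y})$, $t\ge T$, is non-increasing on each interval where $q>1$, by Lemma \ref{lem:time}. Since $q\ge1$ everywhere, it is non-increasing on all of $[T,\infty)$.

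If we start from the belief $\nu_{t,y}$ with $t\ge T$, then $\Pi_{\tau_x}=\nu_{t+\tau_x,y-x}$. By the above and Lemma \ref{lem:mlr},
\[
e^{-\rho\tau_x}q(\Pi_{\tau_x})\le q(\nu_{t,y-x})\le q(\nu_{t,y}).
\]
Also $e^{-\rho\theta}\le1\le q(\nu_{t,y})$. These two bounds give \eqref{Q}.
\end{proof}

\subsection{When to liquidate}
By \eqref{G}, $G(x,\pi)=0$ as soon as $\int u\,a_u(\gamma)\pi(du)\le0$ for all stopping times $\gamma\le\tau_x$. We therefore compare the numbers $a_u(\gamma)$ for different drifts. Set
\[
\Lambda(d):=1+\frac{|d|}{\sqrt{2\rho}}+\frac{d^2}{2\rho}.
\]

\begin{lemma}\label{lem:har}
Let $\gamma$ be a stopping time.
\begin{itemize}
\item[(i)] For all $u,v\in\R$ we have $a_u\le\Lambda(u-v)\,a_v$.
\item[(ii)] If $0<u\le-v$ and $\gamma\le\tau_x$, then $a_u/\beta_u\le(1+2\kappa_vx)\,a_v/\beta_v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $d:=u-v\ne0$, and let $L_t:=e^{dY_t-(u^2-v^2)t/2}$ be the density of $\P^u$ with respect to $\P^v$ on $\cF_t$.

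(i) Let $p>0$ solve $d^2p(p+1)=2\rho$. Then $e^{-\rho t}L_t^{-p}$ is a $\P^v$-martingale. Convexity gives $1+1/p-L\le L^{-p}/p$. Multiply by $e^{-\rho\gamma}$ and take expectations at $\gamma$ to get
\[
(1+1/p)(1-a_v)-(1-a_u)\le1/p.
\]
That is, $a_u\le(1+1/p)a_v$. Finally $1/p=d^2(p+1)/(2\rho)$ and $|d|p\le\sqrt{2\rho}$, so $1+1/p\le\Lambda(d)$.

(ii) Up to $\tau_x$, the process $e^{-\rho t-\beta_uY_t}$ is a bounded $\P^u$-martingale, and likewise for $v$. With $r:=e^{-\beta_ux}$ we get
\[
a_u=1-r-\E^u\big[e^{-\rho\gamma}(1-re^{-\beta_uY_\gamma})\big].
\]
The term in round brackets is non-negative, and $L_t\ge e^{dY_t}$ because $v^2\ge u^2$. Hence
\[
a_u\le\chi(0)-\E^v[e^{-\rho\gamma}\chi(Y_\gamma)],\qquad\chi(y):=e^{dy}-re^{(d-\beta_u)y}.
\]
Let $C:=\chi'(0)/\beta_v=(d(1-r)+r\beta_u)/\beta_v>0$ and $\psi(y):=\chi(y)+Ce^{-\beta_vy}$. The derivative $\psi'$ is a sum of exponentials with exponents $-\beta_v\le d-\beta_u<d$. The first coefficient is negative and the last is positive, so the coefficients change sign once. By Descartes' rule, $0$ is the only zero of $\psi'$, and it is the minimum point of $\psi$. Therefore $\E^v[e^{-\rho\gamma}\chi(Y_\gamma)]\ge\psi(0)(1-a_v)-C$, and so $a_u\le\psi(0)a_v$. It remains to note that
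\[
\beta_v\psi(0)=r\beta_u+(1-r)(\kappa_v+u)\le\beta_u(1+2\kappa_vx).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:var}
Let $\pi\in\cM$ be a probability measure with mean $m_0$, and assume that every $\pi_{t,y}$ has variance at most $\varsigma>0$. If $m_0\le-\varsigma/\sqrt{2\rho}$, then $G(\cdot,\pi)\equiv0$.
\end{lemma}
\begin{proof}
The martingale $m_t:=\E^\pi[\mu|\cF_t]$ satisfies $dm_t=\operatorname{Var}(\Pi_t)dW_t$. With $r:=-m_0$, the process $e^{-\rho t-(m_t-m_0)/r}$ is therefore a supermartingale. Since $-m\le re^{-(m-m_0)/r}$ for all $m\in\R$,
\[
\int u\,a_u\,\pi(du)=m_0-\E^\pi[e^{-\rho\gamma}m_\gamma]\le m_0+r=0.\qedhere
\]
\end{proof}

\section{Solution of the dividend problem}\label{sec:sol}

\subsection{Optimality of barriers}
We say that \emph{barriers are optimal from time $T$} if there is a barrier $b$ such that $b(t+\cdot,y+\cdot)$ defines an optimal strategy for $V(x,\nu_{t,y})$, for all $t\ge T$, $y\in\R$ and $x\ge0$. Recall that $\um=\inf\operatorname{supp}\nu\in[-\infty,\infty)$.

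\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. Barriers are optimal from time $T$ in each of the following cases.
\begin{itemize}
\item[(a)] $(\um^-)^2\le\mu_+^2+2\rho$, and $T=0$.
\item[(b)] $\nu(du)=e^{-\phi(u)-\lambda u^2/2}du$ with $\lambda\ge0$ and $\phi:\R\to(-\infty,\infty]$ convex, and
\[
T=\Big(\frac{1+\sqrt5}{4\rho}-\lambda\Big)^+ .
\]
\item[(c)] The support of $\nu$ contains a point $v<0$ with $v^2<\mu_+^2+2\rho$, and $T$ is large enough.
\end{itemize}
In particular, such a $T<\infty$ exists whenever the support of $\nu$ is an interval. In each case, for $t\ge T$, the function $V(\cdot,\nu_{t,y})$ is concave and
\[
V(x,\nu_{t,y})=\int_0^xU(\xi,\nu_{t,y})\,d\xi,\qquad b(t,y)=\inf\{x:U(x,\nu_{t,y})=1\}.
\]
Moreover, $V(x,\nu)$ has an optimal strategy $D$ such that, on $\{\gamma\ge T\}$,
\[
D_t=D_{T-}\vee\sup_{T\le s\le t\wedge\gamma}\big(x+Y_s-b(s,Y_s)\big),\qquad t\ge T.
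\]
\end{theorem}
\begin{proof}
It is enough to check \eqref{crit}. The claims for $t\ge T$ then follow from Proposition \ref{prop:crit}, Theorem \ref{thm:ver} and Proposition \ref{prop:link}. For the last claim, take the strategy of Proposition \ref{prop:ex} and switch to the barrier at time $T$. By \eqref{DP} it remains optimal.

In case (a), $k\le2\rho$ at all posteriors.

In case (b), the Brascamp--Lieb inequality \cite{BL} bounds the variance of $\nu_{t,y}$ by $1/(\lambda+t)$. For $t\ge T$ this is at most $\varsigma:=(\sqrt5-1)\rho$. If $q(\nu_{t,y})>1$, then by Lemma \ref{lem:var} the mean $m$ of $\nu_{t,y}$ exceeds $-\varsigma/\sqrt{2\rho}$. Hence
\[
k(\nu_{t,y})\le\int(u^-)^2\nu_{t,y}(du)\le(m^-)^2+\varsigma\le\frac{\varsigma^2}{2\rho}+\varsigma=2\rho.
\]

In case (c), the measure $\nu_{t,vt}$ is proportional to $e^{-t(u-v)^2/2}\nu(du)$. As $t\to\infty$ it converges to $\delta_v$, together with all its moments. By Lemma \ref{lem:har}(i),
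\[
\int u\,a_u\,\nu_{t,vt}(du)\le a_v\int\Big(u^+\Lambda(u-v)-\frac{u^-}{\Lambda(u-v)}\Big)\nu_{t,vt}(du),
\]
and the last integral tends to $v<0$. Also $k(\nu_{t,vt})\to(v^2-\mu_+^2)^+<2\rho$. So there is $T$ such that $q(\nu_{t,vt})=1$ and $k(\nu_{t,vt})\le2\rho$ for $t\ge T$. For $y\le vt$, Lemma \ref{lem:mlr} gives $q(\nu_{t,y})=1$. For $y\ge vt$ we have $k(\nu_{t,y})\le k(\nu_{t,vt})$, because the integrand of $k$ is non-increasing. This proves \eqref{crit}.

Finally, if the support is an interval, then (a) applies when $\um\ge0$ and (c) applies when $\um<0$.
\end{proof}

\subsection{Failure of barriers}
Our lower bounds use one family of strategies. Given $B,\eps,h>0$, the \emph{test strategy} starts with capital $B$, pays out all cash above $B$, and liquidates at $\zeta:=\inf\{t:Y_t\le-\eps-ht\}$.

\begin{lemma}\label{lem:test}
The test strategy satisfies
\begin{align}
\rho G_u&\ge(u-\rho B)\big(1-e^{-2(u+h)\eps}-(1+c_u)e^{-\beta_uB}\big)^+&&\text{if $u\ge\rho B$},\label{t1}\\
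G_u&\ge-\eps\,(|u|+\rho B)/(|u|-h)&&\text{if $u<-h$},\label{t2}\\
G_u&\ge-\min\{B,\ (|u|+\rho B)B^2e^{2|u|B}\}&&\text{for all $u$}.\label{t3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{G}, $\rho G_u\ge(u-\rho B)a_u(\zeta\wedge\gamma_B)$, where $\gamma_B$ is the ruin time under pure reflection at $B$. For \eqref{t1}, use $\P^u(\zeta<\infty)=e^{-2(u+h)\eps}$ and $\E^u[e^{-\rho\gamma_B}]=1/f(0)$, with $f$ as in \eqref{f}. For \eqref{t2}, use $\E^u[\zeta]=\eps/(|u|-h)$. For \eqref{t3}, use $J_u\ge0$ and
\[
\E^u[\gamma_B]=2\int_0^B\!\!\int_\xi^Be^{2u(\eta-\xi)}d\eta\,d\xi\le B^2e^{2|u|B}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fail}
Let Assumption \ref{ass} hold and let $\um+\mu_+<0$. There is $\rho_0>0$ such that, for each $\rho\le\rho_0$, some belief $\pi=\nu_{0,y}$ has the following property. Immediate liquidation is the only optimal strategy for all small $x$, and it is not optimal for large $x$. In particular, $V(\cdot,\pi)$ is not concave and no barrier is optimal for all capitals.
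\end{theorem}
\begin{proof}
\emph{Step 1}. (\emph{Choice of parameters}.) Fix $\mu_+<K<K'<-\um$ and $0<h<K-\mu_+$. Then $(\mu_++h)(K-h)>\mu_+K$. So we can choose $\lambda>0$, and then a small $\eps>0$, with
\begin{equation}\label{par}
2\lambda\mu_+<1,\qquad\lambda\big(1-e^{-2(\mu_++h)\eps}\big)>\frac{\eps K}{K-h}.
\end{equation}
For real $n\to\infty$ put $\pi:=\nu_{0,-n}$, $P:=\int u^+\pi(du)$ and $\rho:=P/\lambda$. Constants $C$ below do not depend on $n$.

Let $Z:=\int e^{-nu}\nu(du)$. Then $Z\ge e^{K'n}/C$. Also $e^{-u_0n}/C\le ZP\le Ce^{-\mu_+n}$ for any fixed $u_0>\mu_+$. Thus $\rho\le Ce^{-(K'+\mu_+)n}$. As $\rho$ is continuous in $n$, every small discount rate arises in this way. We record three facts.

First, take $u_0$ with $K+u_0<K'+\mu_+$. Then, for some $\delta\in(0,1)$,
\begin{equation}\label{A1}
\pi((-K,\infty))\le e^{Kn}/Z\le C\rho\,e^{(K+u_0)n}\le C\rho^\delta .
\end{equation}
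Second, the probability measures $u^+\pi(du)/P$ converge to $\delta_{\mu_+}$, together with all their moments. Third,
\begin{equation}\label{A3}
\int_{(0,\rho^{\delta/4})}u\,\pi(du)=o(P).
\end{equation}
This is trivial if $\mu_+>0$. If $\mu_+=0$, the ratio of the integral to $P$ is at most $C\rho^{\delta/4}e^{u_0n}\le C\rho^{\delta/4-u_0/K'}$, and $u_0$ may be taken arbitrarily small.

\emph{Step 2}. (\emph{Small capital}.) Let $\gamma\le\tau_x$, $v\le-K$ and $u>0$. Apply Lemma \ref{lem:har}(ii) if $u\le|v|$, and Lemma \ref{lem:har}(i) otherwise. Since $\beta_v\le\rho/K$, we get
\[
a_u\le\Theta(u)\,\frac{1+2\kappa_vx}{\beta_v}\,a_v,\qquad\Theta(u):=\beta_u+\frac\rho K\Lambda(2u)\one{u>K}.
\]
For $\rho\le1$ we have $\Theta(u)\le2u+\sqrt{2\rho}+Cu^2\one{u>K}$. So the second fact gives
\[
I:=\int u^+\Theta(u)\pi(du)\le(2\lambda\mu_++o(1))\rho.
\]
With $H:=\int u^+a_u\pi(du)$ it follows that
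\[
\int_{(-\infty,-K]}|v|\,a_v\,\pi(dv)\ge\frac HI\int_{(-\infty,-K]}\frac{|v|\beta_v}{1+2\kappa_vx}\,\pi(dv).
\]
Here $|v|\beta_v\ge\rho K/\kappa_K=(1-o(1))\rho$. By \eqref{par} and \eqref{A1}, the last integral exceeds $I$ when $n$ is large and $x$ is small enough, depending on $n$. Then $\int u\,a_u\pi(du)<0$ unless $H=0$, that is, unless $\gamma=0$ almost surely. By \eqref{G}, only immediate liquidation is optimal.

\emph{Step 3}. (\emph{Large capital}.) Use the test strategy with $B:=\rho^{-\delta/2}$. Uniformly in $u\ge\rho^{\delta/4}$ we have $\rho B/u\to0$ and $(1+c_u)e^{-\beta_uB}\to0$. Apply \eqref{t1} to these $u$, \eqref{t2} to $u\le-K$, and $G_u\ge-B$ to the rest. By \eqref{A1} and \eqref{A3},
\[
G(B,\pi)\ge\lambda\big(1-e^{-2(\mu_++h)\eps}\big)-\frac{\eps K}{K-h}-o(1),
\]
which is positive for large $n$ by \eqref{par}. Since $G$ is non-decreasing, liquidation is not optimal for any $x\ge B$.

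A barrier strategy pays $(x-b(0,0))^+$ at time zero. It therefore liquidates at once either for every $x>0$ or for none, so it cannot be optimal for all capitals.
\end{proof}

\begin{corollary}\label{cor:sharp}
\begin{itemize}
\item[(i)] Under Assumption \ref{ass}, barriers are optimal from time $0$ for every $\rho>0$ if and only if $\um+\mu_+\ge0$.
\item[(ii)] There is a universal constant $\rho_0>0$ with the following property. For a Gaussian prior with variance $s^2$, barriers are optimal from time $T$ if $\rho(T+s^{-2})\ge(1+\sqrt5)/4$, and they are not if $\rho(T+s^{-2})\le\rho_0$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) combines Theorem \ref{thm:main}(a) and Theorem \ref{thm:fail}. The first claim in (ii) is Theorem \ref{thm:main}(b). For the second, the posteriors at time $T$ are all the Gaussian laws with variance $1/(T+s^{-2})$. Brownian scaling turns this variance into $1$ and the discount rate into $\rho(T+s^{-2})$. Now apply Theorem \ref{thm:fail} to the standard Gaussian prior.
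\end{proof}

\subsection{Many bands}
If $G(\cdot,\nu)$ is constant on an interval, then at its interior points it is optimal to pay a lump sum. At the smallest capital where $G$ attains a given positive value, every lump sum is strictly suboptimal. So the next theorem exhibits $N$ bands in which earnings are retained, separated by payout regions.

\begin{theorem}\label{thm:bands}
For every $\rho>0$ and $N\ge1$ there is a prior $\nu$ with $2N$ atoms such that $G(\cdot,\nu)$ is constant on each of $N+1$ non-degenerate intervals, with $N+1$ distinct values.
\end{theorem}
\begin{proof}
By homogeneity we need not normalise $\nu$. Fix $\eps_0>0$ so small that $2g:=\frac25(1-e^{-4\eps_0})-\frac32\eps_0>0$. Then fix $\omega\in(0,\frac12)$ with $2\eps_0\omega/(1-\omega)\le g/2$. Set
\[
\pi^K:=\delta_{-3K}+\frac{2\rho}{5K^2}\,\delta_K,\qquad\nu^i:=\sum_{j\le i}\omega^j\pi^{K_j},\qquad\nu:=\nu^N,\qquad B_i:=K_i^{-2/3}.
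\]
The numbers $K_1<\dots<K_N$ are chosen in this order, each sufficiently large given the previous ones.

\emph{Step 1}. (\emph{Liquidation below each scale}.) As $K\to\infty$ we have $\frac{2\rho}{5K}\beta_K/\beta_{-3K}\sim\frac{12}5K$, and $\frac{12}5<3$. By Lemma \ref{lem:har}(ii), for large $K$ there is $\ell(K)>0$ such that
\begin{equation}\label{box}
\int u\,a_u\,e^{uy-u^2t/2}\pi^K(du)\le-a_{-3K}\qquad\text{if $t,|y|\le\ell(K)$ and $\gamma\le\tau_{4\ell(K)}$.}
\end{equation}
Let $\ell_i:=\min\{\ell(K_1),\dots,\ell(K_i),B_i/4\}$ and $I_i:=[2\ell_i,3\ell_i]$. Then $G(\cdot,\nu^i)=0$ on $I_i$. In particular $G(\cdot,\nu)=0$ on $I_N$. For $i<N$, sublinearity and $G_u\le u^+/\rho$ give
\begin{equation}\label{low}
G(x,\nu)\le G(x,\nu-\nu^i)\le1/K_{i+1},\qquad x\in I_i.
\end{equation}

\emph{Step 2}. (\emph{$G(\cdot,\nu)$ is constant on $I_i$ for $i<N$}.) We apply \eqref{up} at $x\in[2\ell_i,3\ell_i)$ with $\zeta:=t_i\wedge\inf\{t:|Y_t|=\ell_i\}$, where $t_i\in(0,\ell_i]$ is chosen below. Note that $x+Y_\zeta\in[\ell_i,4\ell_i)$.

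Suppose first that $|Y_\zeta|<\ell_i$, so that $\zeta=t_i$. By \eqref{box} and Lemma \ref{lem:har}(i), for $|y|\le\ell_i$ and $\gamma\le\tau_{4\ell_i}$,
\[
\int u\,a_u\,e^{uy-u^2t_i/2}\nu(du)\le a_{-3K_i}\Big(-\omega^i+\sum_{j>i}\frac{2\rho\,\omega^j}{5K_j}\,e^{K_j\ell_i-K_j^2t_i/2}\Lambda(4K_j)\Big).
\]
This is non-positive if $K_{i+1}$ is large given $t_i$. Hence $\partial^+V(x+Y_\zeta,\Pi_\zeta)=1$ in this case.

Suppose next that $|Y_\zeta|=\ell_i$. For large $K_{i+1}$ we have $\bar b_{K_j}\le\ell_i$ for all $j>i$. So Lemmas \ref{lem:up} and \ref{lem:bar} give $\partial^+V(x+Y_\zeta,\Pi_\zeta)\le1+c_{K_i}\Pi_\zeta(\operatorname{supp}\nu^i)$.

Combining the two cases in \eqref{up}, we obtain
\begin{equation}\label{gap}
\partial^+V(x,\nu)-|\nu|\le\sup_{\theta\le\zeta}\E^{\nu^i}\big[c_{K_i}\one{|Y_\theta|=\ell_i}-(1-e^{-\rho\theta})\big].
\end{equation}
On $\cF_\zeta$, the density of $\P^{\nu^i}$ with respect to $\P^0$ lies between two positive constants that do not depend on $t_i$. Optional sampling of the $\P^0$-martingale $\cosh(Y_t/\sqrt{t_i})e^{-t/(2t_i)}$ gives
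\[
\P^0(|Y_\theta|=\ell_i)\le\frac{e^{1/2}}{2t_i\,(\cosh(\ell_i/\sqrt{t_i})-1)}\,\E^0[\theta].
\]
The factor in front of $\E^0[\theta]$ tends to zero with $t_i$, while $1-e^{-\rho\theta}\ge\rho e^{-\rho\ell_i}\theta$. So the right side of \eqref{gap} is zero for small $t_i$. We fix such a $t_i$, which depends only on $\nu^i$ and $\ell_i$, and then choose $K_{i+1}$. The function $G(\cdot,\nu)$ is Lipschitz and non-decreasing, so it is constant on $I_i$.

\emph{Step 3}. (\emph{The values are distinct}.) Use the test strategy with $B=B_i$, $h=K_i$ and $\eps=\eps_0/K_i$, and apply Lemma \ref{lem:test} as $K_i\to\infty$. The component $\omega^i\pi^{K_i}$ contributes at least $\omega^i(2g-o(1))/K_i$. For $j>i$, the atom $K_j$ contributes a non-negative amount and the atom $-3K_j$ contributes at least $-2\eps_0\omega^j/K_i$. By \eqref{t3}, the components with $j<i$ contribute at least $-CB_i^2=o(1/K_i)$, where $C$ depends only on $\nu^{i-1}$. By the choice of $\omega$,
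\[
G(B_i,\nu)\ge\omega^ig/K_i\qquad\text{for large $K_i$.}
\]
We also require $1/K_{i+1}<\omega^ig/K_i$ and $B_{i+1}<2\ell_i$. Let $I_0:=[\bar b\vee B_1,\infty)$, on which $G$ is constant by Lemmas \ref{lem:up} and \ref{lem:bar}. Each $B_i$ lies between $I_i$ and $I_{i-1}$. By Step 1 and monotonicity,
\[
G|_{I_i}<G(B_i,\nu)\le G|_{I_{i-1}},\qquad i=1,\dots,N.\qedhere
\]
\end{proof}

\appendix
\section{Existence of an optimal strategy}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
We use a lattice argument of the kind introduced in \cite{To}. Let $\mathcal Z$ be the set of adapted non-decreasing processes $Z$, with values in $[0,\infty]$, such that $Z_t\le x+Y_t$ whenever $Z_t<\infty$. Define
\[
\Phi(Z):=\E^\pi\Big[\int_0^\infty e^{-\rho t}\big(\mu-\rho(x+Y_t-Z_t)\big)\one{Z_t<\infty}\,dt\Big].
\]
A strategy $D$ gives an element of $\mathcal Z$ if we set $Z:=D$ before $\gamma$ and $Z:=\infty$ from $\gamma$ on. By \eqref{G}, $\Phi(Z)=\int G_u(x,D)\pi(du)$.

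Conversely, let $Z\in\mathcal Z$. Its right-continuous version lies in $\mathcal Z$ and has the same value of $\Phi$. Follow this version until the time $\zeta$ at which it becomes infinite, and liquidate at $\zeta$. The resulting ruin time equals $\zeta$ almost surely. Indeed, on $\{\gamma<\zeta\}$ we would have $Y_t\ge Y_\gamma$ for all $t\in[\gamma,\zeta)$, which has probability zero. So $\sup_{\mathcal Z}\Phi=G(x,\pi)$, and it suffices to maximise $\Phi$.

The set $\mathcal Z$ is closed under minima, maxima and monotone limits. Since finite values of $Z_t$ are bounded by $x+Y_t$, dominated convergence shows that $\Phi$ is continuous along monotone sequences. The integrand is a function of $Z_t$, so
\[
\Phi(Z\wedge Z')+\Phi(Z\vee Z')=\Phi(Z)+\Phi(Z').
\]
Hence $\Delta:=G(x,\pi)-\Phi\ge0$ satisfies $\Delta(Z\wedge Z')\le\Delta(Z)+\Delta(Z')$. Choose $Z^n$ with $\Delta(Z^n)\le2^{-n}$. Then $\Delta(\inf_{k\ge n}Z^k)\le2^{1-n}$, and $\liminf_nZ^n$ is a maximiser.
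\end{proof}

\end{document}
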